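\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Five limit cycles in a predator-prey system of Leslie type with generalized Holling type III functional response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Zhao and Sang [Nonlinear Anal. Real World Appl. 50 (2019)] proved that the predator-prey model of Leslie type with generalized Holling type III functional response can have four limit cycles. We show that it can have exactly five, all hyperbolic. Four of them surround three positive equilibria, and the fifth surrounds only one. The proof rests on a singular limit in which the model realizes, to first order, a generic near-Hamiltonian Li\'enard equation with cubic restoring force and quadratic damping. We also treat two problems that those authors left open for the case of three positive equilibria. A weak focus then has order at most two, which is sharp, so three limit cycles never bifurcate from it. If both anti-saddles are weak foci, a stable limit cycle always encloses the three equilibria. No computer algebra is used.
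\end{abstract}

\section{Introduction and statement of the main results}

This paper is about the number of limit cycles of the predator-prey model
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\dot{x}=rx\left(1-\frac{x}{K}\right)-\frac{mx^2y}{ax^2+bx+1},\\
&\dot{y}=sy\left(1-\frac{y}{hx}\right)
\end{aligned}
\right.
\end{equation}
in the open first quadrant, where $r,K,m,a,s,h>0$ and $b>-2\sqrt a$. The prey $x$ grows logistically and is consumed according to a generalized Holling type III response. The predator $y$ obeys Leslie's law, with carrying capacity $hx$.

Hsu and Huang \cite{HH} gave conditions for the global stability of a positive equilibrium. Huang, Ruan and Song \cite{HRS} studied the degenerate equilibria and found two limit cycles. Dai, Zhao and Sang \cite{DZS} computed the Lyapunov constants symbolically. Their main result, \cite[Theorem 1.2]{DZS}, says that a unique positive equilibrium can be a weak focus of order four, but of no higher order, and that four limit cycles can bifurcate from it. To our knowledge, four has remained the best lower bound for \eqref{model}. Among other predator-prey systems, five limit cycles were found in a Daphnia--algae model \cite{SSS}, and recently four in a Holling--Tanner model with harvesting \cite{WWX}. Both results start from a weak focus of order four.

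By the results of \cite{DZS}, Hopf bifurcation alone cannot give a fifth limit cycle in \eqref{model}. We look instead for cycles surrounding several equilibria. When \eqref{model} has three distinct positive equilibria, we call them $E_1,E_2,E_3$ in order of increasing prey density. Then $E_2$ is a saddle and $E_1,E_3$ are anti-saddles. Our main result is the following.

\begin{theo}\label{T1}
There exist parameter values for which system \eqref{model} has three positive equilibria and exactly five limit cycles in the first quadrant. For these values,
\begin{itemize}
\item[(1)] $E_1$ and $E_3$ are stable hyperbolic foci;
\item[(2)] one unstable hyperbolic limit cycle surrounds $E_1$ and no other equilibrium;
\item[(3)] four hyperbolic limit cycles surround all three equilibria. From the inside outwards they are unstable, stable, unstable and stable.
\end{itemize}
The equilibria and limit cycles in (1)--(3) persist on a nonempty open set of parameters.
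\end{theo}

The main step is Proposition \ref{P}. It shows that near one point of the boundary of the parameter domain, system \eqref{model} reduces to
\[
\ddot X+\varepsilon f(X)\dot X+g(X)=O(\varepsilon^2),
\]
where the monic quadratic $f$ and the monic cubic $g$ can be prescribed freely outside one hyperplane. Dumortier and Li \cite{DL} proved that five is the sharp bound for the number of zeros of the associated Abelian integral when the Hamiltonian has a figure eight-loop. Thus the number five for the Li\'enard equation is theirs. We give an elementary construction of five simple zeros with the position and signs that we need. Their upper bound is used only for the word ``exactly'' in Theorem \ref{T1}.

Next we consider Hopf bifurcation in the presence of three equilibria. In \cite[Theorem 1.3]{DZS} it is shown that a weak focus then has order at most three and that two limit cycles can bifurcate from it. Whether three can bifurcate is posed as an open problem in \cite[Section 4]{DZS}. The answer is negative.

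\begin{theo}\label{T2}
Suppose that system \eqref{model} has three distinct positive equilibria.
\begin{itemize}
\item[(1)] If the trace of the Jacobian matrix at $E_3$ vanishes, then $E_3$ is an unstable weak focus of order one.
\item[(2)] If the trace at $E_1$ vanishes, then $E_1$ is a weak focus of order at most two. It is stable when the order is two.
\end{itemize}
Hence at most one limit cycle bifurcates from $E_3$, and at most two from $E_1$.
\end{theo}

The bound two is attained, by the result of \cite{DZS} just quoted.

When $E_1$ and $E_3$ are both weak foci, a small limit cycle can bifurcate from each \cite[Theorem 1.5]{DZS}. A large stable cycle enclosing two small ones was observed numerically in \cite{DZS}, and proving its existence is the other open problem stated there. We show that it accompanies every such bifurcation.

\begin{theo}\label{T3}
Suppose that system \eqref{model} has three distinct positive equilibria and that the traces at $E_1$ and $E_3$ both vanish. Then
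\begin{itemize}
\item[(1)] every closed orbit surrounds all three equilibria, and there is at least one stable limit cycle;
\item[(2)] after any sufficiently small increase of $s$, each of $E_1$ and $E_3$ is surrounded by a small unstable limit cycle, and a stable limit cycle encloses both.
\end{itemize}
\end{theo}

Section 2 contains the reduction to Li\'enard form, the Lyapunov constants, the singular limit and the study of the Abelian integral. The three theorems are proved in Section 3. Section 4 discusses what remains open.

\section{Some preliminary results}

\subsection{Model reduction}

Rescaling time and $y$, we assume that $r=h=1$. Dividing $x$ and $y$ by the same positive constant preserves the form of the system, so any positive equilibrium can be placed at $(1,1)$. Put
\[
z=\frac1x,\quad w=\frac1y,\quad k=\frac1K,\quad Q(z)=z^2+bz+a,\quad N(z)=(z-k)Q(z)-mz .
\]
Then $Q(z)>0$ for $z\ge0$, and \eqref{model} becomes
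\begin{equation}\label{zw}
\dot z=-(z-k)+\frac{mz^2}{Q(z)w},\qquad \dot w=s(z-w).
\end{equation}
Since $\dot z>0$ for $0<z\le k$, all equilibria and closed orbits lie in $z>k$. There we set $\eta=\ln w-s\ln(z-k)$, a substitution of the kind used for Leslie-type models in \cite{HH}. Multiplying the vector field by $w(z-k)^{-1-s}>0$, we obtain the generalized Li\'enard system
\begin{equation}\label{lien}
\dot z=\Phi(z)-e^{\eta},\qquad \dot\eta=\gamma(z),\qquad z>k,\ \eta\in\mathbb R,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(z)=\frac{mz^2}{(z-k)^{1+s}Q(z)},\qquad \gamma(z)=\frac{szN(z)}{(z-k)^{2+s}Q(z)} .
\end{equation}
Let $P(z)=z(z-k)Q'(z)-\big((1-s)z-2k\big)Q(z)$. Differentiation gives
\begin{equation}\label{S}
\Phi'(z)=-\frac{mzP(z)}{(z-k)^{2+s}Q(z)^2},\qquad
S(z):=-\frac{\Phi'(z)}{\gamma(z)}=\frac{mP(z)}{sN(z)Q(z)} .
\end{equation}

The equilibria correspond to the zeros of the monic cubic $N$ in $(k,\infty)$. At an equilibrium, the Jacobian matrix of \eqref{lien} has trace $\Phi'$ and determinant $\Phi\gamma'$, and the latter has the sign of $N'$. If there are three equilibria, $E_j$ corresponds to $z_j$, where $z_1>z_2>z_3>k$.

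\begin{lemm}\label{L1}
\begin{itemize}
\item[(a)] The cubic $P$ has a zero $z_0<k$. The function $\Phi'$ has at most two zeros in $(k,\infty)$, and it is negative near $k$ and near $+\infty$.
\item[(b)] A closed orbit of \eqref{lien} meets each half-line $\{z=\mathrm{const},\ \dot z>0\}$ and each half-line $\{z=\mathrm{const},\ \dot z<0\}$ at most once.
\item[(c)] If there are three equilibria, a closed orbit either surrounds all of them or does not meet the line $z=z_2$.
\end{itemize}
\end{lemm}

\begin{proof}
The leading coefficient of $P$ is $1+s$, and $P(k)=(1+s)kQ(k)>0$. This gives (a). The half-lines in (b) are transversals, which gives (b). A closed orbit meeting $z=z_2$ crosses this line once on each side of $E_2$. It therefore surrounds $E_2$, and by the index theorem also $E_1$ and $E_3$.
\end{proof}

\subsection{Computation of Lyapunov constants}\label{SL}

Suppose that there are three equilibria and that the trace vanishes at one of the anti-saddles. Place it at $z=1$, so that $0<k<1$, and write
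\[
\tau=1-k,\qquad z=1+\tau\xi,\qquad Q(z)=Q(1)(1+p\xi+q\xi^2),\qquad q>0 .
\]
Then $z-k=\tau(1+\xi)$, and $N(1)=0$ means that $m=\tau Q(1)$. Hence
\begin{equation}\label{N}
\frac Nm=(1+\xi)(1+p\xi+q\xi^2)-(1+\tau\xi)=n\xi(1+A\xi)(1+B\xi).
\end{equation}
Here $n>0$, and the other two equilibria are at $\xi=-1/A$ and $\xi=-1/B$, both in $\xi>-1$. So
\begin{equation}\label{AB}
A,B>1\ \text{ if the chosen point is }E_1,\qquad A,B<0\ \text{ if it is }E_3 .
\end{equation}
Put $\sigma=A+B$ and $\omega=AB$, and note that $\sigma^2\ge4\omega$. Comparing coefficients in \eqref{N}, and evaluating at $\xi=-1$, we get
\begin{equation}\label{rel}
n=p+k,\qquad q=n\omega,\qquad p=n(\sigma-\omega),\qquad k=n(A-1)(B-1).
\end{equation}
Next,
\[
\frac{P}{Q(1)}=(1+\xi)(1+\tau\xi)(p+2q\xi)-\big(2\tau-1-s+\tau(1-s)\xi\big)(1+p\xi+q\xi^2).
\]
The trace condition $P(1)=0$ therefore reads
\begin{equation}\label{hopf}
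s=2\tau-1-p=\tau-n .
\end{equation}
In particular $s,n\in(0,1)$. Using \eqref{rel} and \eqref{hopf}, we find $P=Q(1)\,\xi\,(p_0+p_1\xi+p_2\xi^2)$ with
\begin{equation}\label{pj}
p_0=2n(\sigma-\tau)+sp,\qquad p_1=(3+s)q+\tau sp,\qquad p_2=\tau(1+s)q .
\end{equation}
Also $(1+\sigma\xi+\omega\xi^2)(1+p\xi+q\xi^2)=1+d_1\xi+d_2\xi^2+d_3\xi^3+\omega q\xi^4$, where
\begin{equation}\label{dj}
d_1=\sigma+p,\qquad d_2=\omega+\sigma p+q,\qquad d_3=\omega p+\sigma q .
\end{equation}
The next lemma is an instance of the known focal value criterion for Li\'enard systems \cite{Han,XZ}. We include the argument.

\begin{lemm}\label{L2}
Let
\[
L_1=p_1-p_0d_1,\qquad L_2=(5\sigma+3n-k-4)(p_0d_2-p_2)-3p_0d_3 .
\]
If $(L_1,L_2)\ne(0,0)$ and $L_j$ is the first nonzero entry, then the equilibrium is a weak focus of order $j$. It is stable if $L_j>0$ and unstable if $L_j<0$.
\end{lemm}

\begin{proof}
Define a local analytic coordinate $u$ by $u^2/2=\int_1^z\gamma$ and $\sgn u=\sgn\xi$. Up to a positive factor, \eqref{lien} becomes
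\[
\dot u=\widehat\Phi(u)-e^\eta,\qquad \dot\eta=u,\qquad\text{with }\ \widehat\Phi'(u)=-uS .
\]
If $\widehat\Phi$ is replaced by its even part, this system is reversible. It then has a center, with an analytic first integral $I$ that is even in $u$, has a nondegenerate minimum, and satisfies $I_u=u(1+o(1))$. Suppose that the odd part of $S$, as a function of $u$, begins with $\chi u^{2j-1}$, where $\chi\ne0$. Along the full system we then have
\[
\dot I=-\frac{\chi}{2j+1}\,u^{2j+2}(1+o(1)).
\]
So the equilibrium is a weak focus of order $j$, and it is stable exactly when $\chi>0$.

By \eqref{S}, $snS=p_0+\lambda_1\xi+\lambda_2\xi^2+\lambda_3\xi^3+\cdots$ with $\lambda_1=L_1$. This settles the case $L_1\neq0$. If $L_1=0$, then
\[
\lambda_2=p_2-p_0d_2,\qquad \lambda_3=-p_0d_3-d_1\lambda_2 .
\]
By \eqref{Phi}, $\gamma$ is a positive multiple of $\xi+\gamma_1\xi^2+\cdots$, where
$\gamma_1=\tau+\sigma-p-2-s=\sigma+k-2$. Hence $\xi=\tilde u-\gamma_1\tilde u^2/3+\cdots$, where $\tilde u$ is a positive constant multiple of $u$. The coefficient of $\tilde u^3$ in $snS$ is
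\[
\lambda_3-\tfrac23\gamma_1\lambda_2=-p_0d_3-\tfrac13(3d_1+2\gamma_1)\lambda_2=\tfrac13L_2 .\qedhere
\]
\end{proof}

\subsection{A near-Hamiltonian limit}

Let $f(X)=X^2+f_1X+f_0$ and $g(X)=X^3+g_2X^2+g_1X+g_0$ be real polynomials with $2g_2>3f_1$. (The case $2g_2<3f_1$ reduces to this one by $X\mapsto-X$.) Put
\[
c=\frac1{2g_2-3f_1}>0,\qquad \nu=c^2(3f_0-g_1),
\]
so that
\begin{equation}\label{key}
c^2g'(X)-cX+\nu=3c^2f(X).
\end{equation}
For small $\tau>0$ we define the parameters of the model by
\begin{equation}\label{par}
\begin{gathered}
k=1-\tau,\qquad s=\tau(1+\nu\tau),\qquad N(z)=c^3\tau^6\,g\!\left(\frac{z-1}{c\tau^2}\right),\\
m=-\frac{N(k)}k,\qquad Q(z)=\frac{N(z)+mz}{z-k}.
\end{gathered}
\end{equation}
By the choice of $m$, $Q$ is a monic quadratic polynomial. Its coefficients define $a$ and $b$.

\begin{prop}\label{P}
For small $\tau>0$ the parameters \eqref{par} are admissible. Let $\mu=\sqrt\tau$, $\rho=c^2\tau^{5/2}$, $\Phi_0=\Phi(1)$ and
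\[
X=\frac{z-1}{c\tau^2},\qquad V=\frac{\Phi(z)-e^\eta}{\rho\,\Phi_0}.
\]
After multiplication of time by a positive constant, system \eqref{lien} takes the form
\begin{equation}\label{nh}
\dot X=V,\qquad \dot V=-g(X)-3c\mu f(X)V+\mu^2R(X,V,\mu).
\end{equation}
On any given bounded set of the $(X,V)$-plane, $R$ is analytic in $(X,V,\mu)$ for $\mu$ in a neighborhood of $0$.
\end{prop}

\begin{proof}
With $z=1+\tau\xi$ we have $N=\tau^3(\xi^3+O(\tau))$ coefficientwise. Hence $m=\tau^3(1+O(\tau))>0$. Dividing $N+mz$ by $\tau(1+\xi)$ gives $Q=\tau^2(\xi^2-\xi+1+O(\tau))$, again coefficientwise. Thus $Q$ has no real zero, so $a>0$ and $b>-2\sqrt a$. Clearly $k,s>0$.

Below, $O(\tau^j)$ denotes $\tau^j$ times a function that is analytic in $(X,\tau)$ for bounded $X$ and $\tau$ near $0$. Put $Y=1+N/(mz)$. By \eqref{Phi},
\[
\Phi=\frac{z}{(z-k)^sY},\qquad \gamma=\frac{s\,\Phi\,(Y-1)}{z-k},
\]
and we have
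\[
z=1+c\tau^2X,\qquad z-k=\tau(1+c\tau X),\qquad Y=1+c^3\tau^3g(X)+O(\tau^4).
\]
Therefore, by \eqref{key},
\begin{equation}\label{dPhi}
\begin{aligned}
\frac{d\ln\Phi}{dX}&=\frac{c\tau^2}{1+c\tau^2X}-\frac{c\tau^2(1+\nu\tau)}{1+c\tau X}-c^3\tau^3g'(X)+O(\tau^4)\\
&=-c\tau^3\big(c^2g'(X)-cX+\nu\big)+O(\tau^4)=-3c^3\tau^3f(X)+O(\tau^4).
\end{aligned}
\end{equation}
With $F(X)=\int_0^Xf$, it follows that
\begin{equation}\label{exp}
\frac{\Phi}{\Phi_0}=1-3c^3\tau^3F(X)+O(\tau^4),\qquad \frac{\gamma}{\Phi_0}=c^3\tau^3g(X)+O(\tau^4).
\end{equation}
Now divide the vector field by $c\mu\Phi_0$. Since $\rho=c\mu\cdot c\tau^2$ and $c\mu\rho=c^3\tau^3$, we get $\dot X=V$ and
\[
\dot V=\frac{1}{\rho\Phi_0}\frac{d\Phi}{dX}\,V-\left(\frac\Phi{\Phi_0}-\rho V\right)\frac{\gamma}{c^3\tau^3\Phi_0}.
\]
Substituting \eqref{exp} gives \eqref{nh}.
\end{proof}

\subsection{Zeros of the Abelian integral}\label{SA}

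We apply Proposition \ref{P} to
\begin{equation}\label{fg}
f(X)=X^2-\beta X+\alpha,\qquad g(X)=X^3-\tfrac32\kappa X^2-\tfrac12X,\qquad \kappa>0 .
\end{equation}
The condition $2g_2>3f_1$ becomes $\beta>\kappa$. For $\mu=0$, system \eqref{nh} has the Hamiltonian
\[
H=\tfrac12V^2-\tfrac14D(X),\qquad D(X)=X^2W(X),\qquad W(X)=1+2\kappa X-X^2 .
\]
There is a saddle at $X=0$, and there are centers at the other zeros $X_-<0<X_+$ of $g$. The level $H=0$ is a figure eight-loop.

On a closed curve in the level $H=\ell/4$, oriented by the flow, the integral $\oint fV\,dX$ equals $\sqrt2$ times
\begin{equation}\label{M}
\int f(X)\sqrt{\ell+D(X)}\,dX ,
\end{equation}
taken over the projection of the curve on the $X$-axis. We denote \eqref{M} by $M(\ell)$, $\ell>0$, for the ovals outside the eight-loop. We denote it by $M_\pm(\ell)$, $-D(X_\pm)<\ell<0$, for the ovals around $X_\pm$. These functions extend continuously to $\ell=0$ and depend continuously on $(\kappa,\beta,\alpha)$. Moreover $M(0)=M_+(0)+M_-(0)$.

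\begin{lemm}\label{L3}
There exist $\beta>\kappa>0$ and $\alpha$ such that
\begin{itemize}
\item[(a)] $f(X_\pm)>0$, $M_-(0)>0$, $M_+(0)<0$ and $M(0)>0$;
\item[(b)] $M$ has the signs $+,-,+,-,+$ at some points $0<\ell_1<\dots<\ell_5$;
\item[(c)] all zeros of $M$ and $M_+$ are simple.
\end{itemize}
\end{lemm}

\begin{proof}
We make the first three terms of the expansion of $M$ at $\ell=0$ vanish and then unfold them. This is the usual scheme for a saddle loop \cite{Rou}.

\emph{Step 1: the value $M(0)$.} Put $J_i=\int_{W>0}\sgn(X)X^i\sqrt W\,dX$. Then
\[
M(0)=J_3-\beta J_2+\alpha J_1 .
\]
As $W$ is symmetric about $X=\kappa$, we have $J_0=2\int_0^\kappa\sqrt W\,dX>0$. Multiply the identity
\[
(X^iW^{3/2})'=\big(iX^{i-1}+(2i+3)\kappa X^i-(i+3)X^{i+1}\big)\sqrt W
\]
by $\sgn X$ and integrate, for $i=0,1,2$. This gives
\[
J_1=\kappa J_0+\tfrac23,\qquad 4J_2=5\kappa J_1+J_0,\qquad 5J_3=7\kappa J_2+2J_1 .
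\]
So $J_1,J_2>0$ and $J_1/J_2<4/(5\kappa)$. Hence $\beta_0(\kappa):=J_3/J_2$ satisfies
\begin{equation}\label{b0}
\frac{2\kappa}5<\beta_0(\kappa)-\kappa<\frac{2\kappa}5+\frac8{25\kappa}.
\end{equation}

\emph{Step 2: the derivatives of $M$ as $\ell\to0^+$.} Near $X=0$ use the coordinate $u=X\sqrt W$, so that $X=u-\kappa u^2+\cdots$, and write $f\,dX=\psi(u)\,du$. Then $\psi(0)=\alpha$, and for $\alpha=0$ we have
\[
\psi(u)=-\beta u+(1+3\kappa\beta)u^2+O(u^3).
\]
For a fixed small $\delta>0$,
\[
M(\ell)=\int_{-\delta}^{\delta}\psi(u)\sqrt{\ell+u^2}\,du+(\text{a function analytic at }\ell=0),
\]
because the two outer zeros of $D$ are simple. Odd powers of $u$ contribute nothing to this integral. Differentiating, we obtain
\begin{align}
M'(\ell)&=-\tfrac12\alpha\ln\ell+O(1),\label{M1}\\
M''(\ell)&=\tfrac14(1+3\kappa\beta)\ln\ell+O(1)\qquad\text{if }\alpha=0.\label{M2}
\end{align}
If $\alpha=0$, then $\psi(u)/u$ is bounded, and dominated convergence gives
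\begin{equation}\label{M3}
M'(0^+)=\frac12\int_{W>0}\frac{\sgn(X)(X-\beta)}{\sqrt W}\,dX=1-(\beta-\kappa)\arctan\kappa .
\end{equation}
Here we used $\int\sgn(X)(X-\kappa)W^{-1/2}dX=2$ and $\int\sgn(X)W^{-1/2}dX=2\arctan\kappa$.

\emph{Step 3: the degenerate point.} Let $\Psi(\kappa)=1-(\beta_0(\kappa)-\kappa)\arctan\kappa$. By \eqref{b0},
\[
\Psi(\sqrt3)>1-\frac{38\pi}{75\sqrt3}>0,\qquad \Psi(3)<1-\frac65\cdot\frac\pi3<0 .
\]
Let $\kappa_*=\sup\{\kappa\in[\sqrt3,3]:\Psi(\kappa)>0\}$, so that $\Psi(\kappa_*)=0$. Take first
\[
\kappa=\kappa_*,\qquad \beta=\beta_0(\kappa_*),\qquad \alpha=0 .
\]
Then $M(0)=M'(0^+)=0$. By \eqref{M2}, $M(\ell_4)<0$ for some small $\ell_4>0$. As $\ell\to\infty$, the quotient $M(\ell)/\ell^{5/4}$ tends to $\int_{-1}^1X^2\sqrt{1-X^4}\,dX>0$. So $M(\ell_5)>0$ for some $\ell_5>\ell_4$.

Since $f=X(X-\beta)$ is positive for $X<0$, we have $f(X_-)>0$, $M_-(0)>0$ and $M_+(0)=-M_-(0)<0$. Since $\kappa>\sqrt3$, we also have
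\[
0<\beta-\kappa=\frac1{\arctan\kappa}<1,\qquad g(\kappa+1)=\tfrac12(\kappa+1)(1+\kappa-\kappa^2)<0 .
\]
Hence $\beta<\kappa+1<X_+$, and so $f(X_+)>0$.

\emph{Step 4: unfolding.} We make four successive perturbations. Each is so small that it preserves $\beta>\kappa$, the signs of $f(X_\pm)$ and $M_\pm(0)$, and the signs of $M$ at the points $\ell_i$ already chosen.

First, move $\kappa$ to a nearby value with $\Psi(\kappa)>0$, keeping $\beta=\beta_0(\kappa)$ and $\alpha=0$. Then $M(0)=0$, and $M'(0^+)>0$ by \eqref{M3}. So $M(\ell_3)>0$ for some $\ell_3\in(0,\ell_4)$.

Second, take $\alpha<0$ and $\beta=(J_3+\alpha J_1)/J_2$. Then $M(0)=0$, and $M'(0^+)=-\infty$ by \eqref{M1}. So $M(\ell_2)<0$ for some $\ell_2\in(0,\ell_3)$.

Third, increase $\alpha$ with $\kappa$ and $\beta$ fixed. Then $M(0)>0$, and $M(\ell_1)>0$ for some $\ell_1\in(0,\ell_2)$. Now (a) and (b) hold.

Finally, each of $M$ and $M_+$ has the form $U_0(\ell)+\alpha U_1(\ell)$, where $U_0,U_1$ are analytic and $U_1>0$. Its zeros are simple whenever $\alpha$ is a regular value of $-U_0/U_1$. By Sard's theorem, an arbitrarily small change of $\alpha$ gives (c) and preserves (a) and (b).
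\end{proof}

We shall also use the following upper bound, stated in our notation.

\begin{theo}[Dumortier and Li \cite{DL}]\label{TDL}
For $f$ and $g$ as in \eqref{fg}, the functions $M$, $M_+$ and $M_-$ together have at most five zeros in their open intervals of definition, counted with multiplicity.
\end{theo}

\section{Proofs}

\subsection{Proof of Theorem \ref{T1}}

Fix $\kappa,\beta,\alpha$ as in Lemma \ref{L3}, and take the parameters \eqref{par} with $\tau>0$ small.

\emph{Step 1: five limit cycles.} The equilibria lie at $X=X_+,\,0,\,X_-$. Since $x=1/z$ decreases with $X$, these are $E_1,E_2,E_3$ respectively. At $X_\pm$ the Jacobian matrix of \eqref{nh} has determinant $g'(X_\pm)+O(\mu^2)>0$ and trace $-3c\mu f(X_\pm)+O(\mu^2)<0$. This proves (1).

Along the orbits of \eqref{nh},
\begin{equation}\label{dH}
dH=\big(-3c\mu f(X)V+\mu^2R\big)\,dX .
\end{equation}
So the increment of $H$ over one turn, starting on a transversal at the outer oval $H=\ell/4$, is
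\begin{equation}\label{disp}
-3\sqrt2\,c\mu\,\big(M(\ell)+O(\mu)\big).
\end{equation}
The remainder is analytic for $\ell$ in a compact interval and $\mu$ small. The same formula holds with $M_\pm$ for the inner ovals. By the implicit function theorem, each simple zero gives exactly one closed orbit near the corresponding oval. This orbit is a hyperbolic limit cycle. It is stable if the derivative at the zero is positive, and unstable otherwise.

By Lemma \ref{L3}(b) and (c), $M$ has four simple zeros at which $M'$ has, in order, the signs $-,+,-,+$. This proves (3). Since $f(X_+)>0$, the function $M_+$ is positive near the center, while $M_+(0)<0$. So $M_+$ has a simple zero with negative derivative, which proves (2). Hyperbolic equilibria and limit cycles persist under small changes of all the parameters of \eqref{model}. This gives the last assertion of the theorem.

It remains to exclude further closed orbits for small $\tau$.

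\emph{Step 2: all closed orbits lie in a fixed bounded set of the $(X,V)$-plane.} Fix $X_0>0$ such that the zeros of $f$ and $g$ lie in $(-X_0,X_0)$, $F(X_0)>1$ and $F(-X_0)<-1$. By Lemma \ref{L3}(a), $f$ changes sign, so it has two simple real zeros. By \eqref{dPhi}, $\Phi'$ has two zeros in $|X|<X_0$. By Lemma \ref{L1}(a), $\Phi'<0$ wherever $|X|\ge X_0$. Together with \eqref{exp}, this shows that
\begin{equation}\label{out}
(\Phi-\Phi_0)\sgn X\le-c^3\tau^3\Phi_0,\qquad \gamma\sgn X>0\qquad\text{whenever }|X|\ge X_0 .
\end{equation}

Let $\Omega_L=\{H\le L\}$, with $L$ large and fixed. Suppose that a closed orbit meets the oval $\partial\Omega_L$. For small $\tau$ it follows this oval for two turns. Since it meets a transversal in only one point, it closes after the first turn. Hence every closed orbit that meets $\Omega_L$ lies in $\Omega_{L+1}$.

Suppose now that a closed orbit $\Gamma$ does not meet $\Omega_L$. It surrounds an equilibrium, so it surrounds $\Omega_L$. By Lemma \ref{L1}(b), it consists of two arcs in the strip $|X|\le X_0$ and two arcs outside it. On the first two arcs $|V|\ge\sqrt L$, provided that $L$ is large. From $(\Phi-e^\eta)\,d\eta=\gamma\,dz$ we get
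\begin{equation}\label{zero}
\oint_\Gamma(\Phi-\Phi_0)\,d\eta=0 .
\end{equation}
In the strip, \eqref{exp} gives $d\eta=\rho\,(g(X)+O(\tau))\,dX/V$. So the two arcs in the strip contribute at most $C\tau^3\Phi_0\rho/\sqrt L$ to \eqref{zero}, with $C$ independent of $L$ and $\tau$.

On the two outer arcs the integrand is negative, by \eqref{out}. The arc in $X\ge X_0$ joins a point with $V\ge\sqrt L$ to a point with $V\le-\sqrt L$, both on $X=X_0$. Since $e^\eta=\Phi-\rho\Phi_0V$, the variable $\eta$ increases along it by at least $\rho\sqrt L$ when $\tau$ is small. So the outer arcs contribute at most $-c^3\tau^3\Phi_0\rho\sqrt L$. For $L>C/c^3$ this contradicts \eqref{zero}. With such an $L$, all closed orbits lie in $\Omega_{L+1}$ for small $\tau$.

\emph{Step 3: there is no sixth closed orbit.} Suppose that along a sequence $\tau\to0$ there are closed orbits $\Gamma_\tau$ different from the five found in Step 1. By Step 2 we may assume that they converge, in the Hausdorff metric, to a compact connected set $\Gamma_0$.

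If $\Gamma_0$ meets a regular oval of $H$, the argument used for $\partial\Omega_L$ shows that it equals this oval. By \eqref{disp}, the Abelian integral vanishes there. By Theorem \ref{TDL}, this zero is one of the five simple zeros of Step 1. This contradicts the uniqueness of the closed orbit near such an oval.

Hence $\Gamma_0$ is a center or lies in the eight-loop. A center is excluded by Bendixson's criterion: by \eqref{dPhi} and $f(X_\pm)>0$, the divergence $\Phi'$ of \eqref{lien} is negative for $X$ in fixed neighborhoods of $X_\pm$.

So $\Gamma_0$ lies in the eight-loop. Each $\Gamma_\tau$ surrounds at least one anti-saddle. Along a subsequence, the region bounded by $\Gamma_\tau$ therefore converges in measure to one lobe of the eight-loop or to the union of both. By Green's formula, $\oint_{\Gamma_\tau}fV\,dX$ tends to $\sqrt2$ times one of $M_+(0)$, $M_-(0)$, $M(0)$. All three are nonzero by Lemma \ref{L3}(a). On the other hand, $\oint_{\Gamma_\tau}|dX|$ is bounded by Lemma \ref{L1}(b), so integrating \eqref{dH} gives $\oint_{\Gamma_\tau}fV\,dX=O(\mu)$. This contradiction completes the proof. \qed

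\subsection{Proof of Theorem \ref{T2}}

We use the notation of Section \ref{SL}. Recall that $s,\tau,k\in(0,1)$ and $n\sigma^2\ge4n\omega=4q$.

(1) At $E_3$ we have $\sigma<0<\omega$ by \eqref{AB}, and so $p=n(\sigma-\omega)<0$. By \eqref{pj} and \eqref{dj}, $p_0<2n\sigma<0$ and $d_1<\sigma<0$. Hence
\[
p_0d_1>2n\sigma^2\ge8q>p_1 .
\]
Thus $L_1<0$, and Lemma \ref{L2} gives the assertion.

(2) At $E_1$ we have $\sigma>2$. Assume that $L_1=0$, that is, $p_1=p_0d_1$. By Lemma \ref{L2} it suffices to prove that $L_2>0$.

If $p\ge0$, then $p_0>n\sigma+sp$ and $d_1\ge\sigma$. This gives $p_0d_1>4q+sp>p_1$, a contradiction. So $p<0$, which means that $\omega>\sigma$. From $\sigma^2\ge4\omega$ we then get $\sigma>4$, and therefore
\begin{equation}\label{i1}
5\sigma+3n-k-4>3\sigma .
\end{equation}

By \eqref{rel}, $-p<q$ and $-p<k<1$. Hence $p_1>(3+s-\tau s)q>3q$ and $0<d_1<\sigma$. It follows that $p_0=p_1/d_1>0$. Since $p_2<2\tau q$, we get
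\[
\frac{p_2}{p_0}=\frac{p_2}{p_1}\,d_1<\tau\sigma .
\]
Using $\omega>\sigma$ and $1+p-\tau=n$, we obtain
\begin{equation}\label{i2}
d_2-\frac{p_2}{p_0}>\omega+\sigma p+q-\tau\sigma>q+n\sigma>q .
\end{equation}
Finally $d_3=\omega p+\sigma q<\sigma q$. Together with \eqref{i1} and \eqref{i2}, this gives $L_2/p_0>3\sigma q-3d_3>0$.

The last assertion of the theorem follows because at most $j$ limit cycles bifurcate from a weak focus of order $j$ \cite{ALGM}. \qed

\subsection{Proof of Theorem \ref{T3}}

By hypothesis and Lemma \ref{L1}(a), $P=(1+s)(z-z_0)(z-z_1)(z-z_3)$ with $z_0<k$. Hence the trace $\Phi'(z_2)$ at the saddle is positive, and
\[
S(z)=\frac{m(1+s)}s\cdot\frac{z-z_0}{(z-z_2)Q(z)} .
\]
Let $I_3=(k,z_2)$ and $I_1=(z_2,\infty)$. We claim that for $j=1,3$,
\begin{equation}\label{claim}
S'(z_j)<0\qquad\text{and}\qquad (z-z_j)\big(S(z)-S(z_j)\big)<0\quad\text{for }z\in I_j\setminus\{z_j\}.
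\end{equation}

Let $j=3$. Comparing the coefficients of $z^2$ in $N$ gives $-b=z_1+z_2+z_3-k>2z_2$. So $Q'<0$ on $I_3$. On this interval $-S$ is thus a positive multiple of the product of $z-z_0$, $1/(z_2-z)$ and $1/Q$. These functions are positive and have positive derivatives, so \eqref{claim} follows.

Let $j=1$, and use the notation of Section \ref{SL} at $E_1$, with $A>B>1$. Then $I_1$ is given by $1+A\xi>0$. Also $z-z_0$ is a positive multiple of $1+v\xi$, where $0<v<1$. We have $S(z_1)>0$ and
\[
1-\frac{S(z)}{S(z_1)}=\frac{\xi\,\big[A-v+(1+A\xi)(p+q\xi)\big]}{(1+A\xi)(1+p\xi+q\xi^2)} .
\]
It suffices to show that the bracket is positive. By \eqref{rel}, $q-Ap=nA^2(B-1)$. So for all real $\xi$,
\[
(1+A\xi)(p+q\xi)\ge-\frac{(q-Ap)^2}{4Aq}=-\frac{nA^2(B-1)^2}{4B}>-\frac{nA^2(B-1)}4 .
\]
If $A\le2$, then $nA^2(B-1)/4<B-1<A-1$. If $A\ge2$, then by \eqref{rel}
\[
\frac{nA^2(B-1)}4=\frac{kA^2}{4(A-1)}<A-1 .
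\]
In both cases the bracket exceeds $1-v>0$. This proves \eqref{claim}.

(1) Multiply the vector field \eqref{lien} by $e^{S(z_j)\eta}$. Its divergence becomes
\[
e^{S(z_j)\eta}\,\gamma(z)\big(S(z_j)-S(z)\big),
\]
which by \eqref{claim} is positive for $z\in I_j\setminus\{z_j\}$. By Dulac's criterion, no closed orbit lies in $I_j\times\mathbb R$. By Lemma \ref{L1}(c), every closed orbit surrounds the three equilibria. Moreover, $S'(z_j)<0$ means that $L_1<0$ at $E_j$. So $E_1$ and $E_3$ are unstable weak foci of order one, in agreement with \cite[Theorem 1.5]{DZS}.

We now return to \eqref{zw}. Let $C=\sup_{z>0}mz^2/Q(z)$ and $Z>k+C/k$. The square $[k,Z]^2$ contains the equilibria and is positively invariant, and the orbits through its boundary enter it from outside.

Consider an orbit in the square that is neither an equilibrium nor part of a stable separatrix of $E_2$. Its $\omega$-limit set contains neither of the repellers $E_1$, $E_3$. Nor is it a union of $E_2$ and homoclinic orbits. Indeed, the trace at $E_2$ is positive, so such a polycycle is repelling on any side on which it has a return map. By the Poincar\'e--Bendixson theorem, the $\omega$-limit set is a closed orbit.

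Apply this to an orbit coming from the boundary of the square and to an orbit coming from $E_1$. We obtain an outermost closed orbit, attracting from outside, and an innermost closed orbit, attracting from inside. They may coincide. Take a closed transversal just outside the first and another just inside the second. These curves bound an annulus that contains no equilibrium and surrounds all three, and the vector field points into it along its boundary. An analytic vector field has finitely many closed orbits in such an annulus, and at least one of them is a stable limit cycle (see \cite[Chapter IV]{Zhang}).

(2) The equilibria do not depend on $s$, and the annulus keeps the properties above when $s$ changes slightly. So it still contains a stable limit cycle. By \eqref{Phi}, $\partial_s(\Phi'/\Phi)=-1/(z-k)<0$. Hence the traces at $E_1$ and $E_3$ become negative when $s$ increases. Both points were unstable weak foci of order one, so a small unstable limit cycle bifurcates from each. \qed

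\section{Discussion}

Theorem \ref{T1} raises the lower bound for the maximum number of limit cycles of \eqref{model} from four to five. It also exhibits four coexisting attractors: two equilibria, and two periodic oscillations that surround both. The parameters in our construction are close to the boundary point $(K,a,b,m,s)=(1,1,-2,0,0)$. There the predator is slow and the functional response has a sharp peak. We have not estimated how small $\tau$ must be.

Theorem \ref{T2}, together with \cite{DZS}, determines the largest number of limit cycles that can bifurcate from a weak focus. It is four when the positive equilibrium is unique and two when there are three. Theorem \ref{T3} establishes the configuration seen in the simulations of \cite{DZS} near every pair of simultaneous weak foci, although it does not certify the particular numerical values used there.

We have not proved an upper bound valid for all parameters. The natural question is whether five is the maximum. By Theorem \ref{TDL}, the Abelian integral used here has no sixth zero, so a sixth limit cycle would need a different mechanism. Conversely, by Proposition \ref{P}, a global bound of five would imply the same bound for the simple zeros of all the Abelian integrals covered by that proposition. We also do not know whether more than four limit cycles can surround a unique positive equilibrium, or whether three cycles, not all of small amplitude, can surround $E_1$ alone.

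\begin{thebibliography}{99}

\bibitem{ALGM} A. A. Andronov, E. A. Leontovich, I. I. Gordon, A. G. Maier, \emph{Theory of Bifurcations of Dynamic Systems on a Plane}, Wiley, New York, 1973.

\bibitem{DZS} Y. Dai, Y. Zhao, B. Sang, Four limit cycles in a predator-prey system of Leslie type with generalized Holling type III functional response, Nonlinear Anal. Real World Appl. 50 (2019) 218--239. Theorem numbers refer to arXiv:1806.04401.

\bibitem{DL} F. Dumortier, C. Li, Perturbation from an elliptic Hamiltonian of degree four -- IV figure eight-loop, J. Differential Equations 188 (2003) 512--554.

\bibitem{Han} M. Han, Liapunov constants and Hopf cyclicity of Li\'enard systems, Ann. Differential Equations 15 (1999) 113--126.

\bibitem{HH} S.-B. Hsu, T.-W. Huang, Global stability for a class of predator-prey systems, SIAM J. Appl. Math. 55 (1995) 763--783.

\bibitem{HRS} J. Huang, S. Ruan, J. Song, Bifurcations in a predator-prey system of Leslie type with generalized Holling type III functional response, J. Differential Equations 257 (2014) 1721--1752.

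\bibitem{Rou} R. Roussarie, On the number of limit cycles which appear by perturbation of separatrix loop of planar vector fields, Bol. Soc. Brasil. Mat. 17 (1986) 67--101.

\bibitem{SSS} E. S\'aez, E. Stange, I. Sz\'ant\'o, A predator-prey system involving five limit cycles, Rocky Mountain J. Math. 44 (2014) 2057--2073.

\bibitem{WWX} Z. Wen, Q. Wu, Y. Xia, Exact maximal order of a weak focus and a codimension-four Hopf bifurcation in a Holling--Tanner model with harvesting, arXiv:2611.38533 (2026).

\bibitem{XZ} D. Xiao, H. Zhu, Multiple focus and Hopf bifurcations in a predator-prey system with nonmonotonic functional response, SIAM J. Appl. Math. 66 (2006) 802--819.

\bibitem{Zhang} Z. Zhang, T. Ding, W. Huang, Z. Dong, \emph{Qualitative Theory of Differential Equations}, Transl. Math. Monogr. 101, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}

\end{document}
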